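\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Ball}{\mathbb B}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\mU}{\mathcal U}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Rep}{\operatorname{Re}}

\begin{document}

\title{An elementary proof of global existence and decay for quasi-linear uniformly dissipative hyperbolic-hyperbolic systems}
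\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sroczinski's theorem that homogeneous states of quasi-linear, uniformly dissipative hyperbolic-hyperbolic systems are asymptotically stable in three or more space dimensions. As in the original, only symbolic symmetrizers are assumed. The original proof rests on para-differential calculus and a quantitative sharp G\r{a}rding inequality. We use neither. After a state-independent correction of the given symmetrizer, the dissipation is a bounded symbol whose sign matters at the reference state only. The remaining operator estimates follow from Fourier series and Young's inequality. Proofs of the linear decay estimate and of the existence of the solution are included, and the data may have one derivative less than in the original theorem.
\end{abstract}

\section{Introduction and main result}

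The subject of this paper is the long-time behaviour, near a constant state, of solutions to
\begin{align}
\label{pde}
\sum_{j=0}^d A^j(u)u_{x_j}&=\sum_{j,k=0}^d\big(B^{jk}(u)u_{x_j}\big)_{x_k},\qquad x_0=t\ge0,\ x\in\R^d,\\
\label{data}
u(0,\cdot)&=u_0,\qquad u_t(0,\cdot)=u_1 .
\end{align}
The coefficients are smooth real $n\times n$ matrix functions on a domain $\mU\subset\R^n$, and each side of \eqref{pde} is a hyperbolic operator. We give a new proof of the following result, which for $s>d/2+1$ is due to Sroczinski \cite[Theorem 1.1]{S}. Its hypotheses are those of \cite{S} and are recalled in Section 3.

\begin{theo}\label{main}
Let $d\ge3$, $s>d/2$, $\bar u\in\mU$, and assume (H$_A$), (H$_B$) and (D). There are $\delta,C>0$ with the following property. For $\R^n$-valued data with $u_0-\bar u\in H^{s+1}\cap L^1$ and $u_1\in H^s\cap L^1$, put
$$\mI_\sigma=\|u_0-\bar u\|_{H^{\sigma+1}}+\|u_1\|_{H^\sigma}+\|u_0-\bar u\|_{L^1}+\|u_1\|_{L^1}.$$
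If $\mI_s<\delta$, then \eqref{pde}, \eqref{data} has exactly one solution with
$u-\bar u\in C([0,\infty),H^{s+1})\cap C^1([0,\infty),H^s)$. For all $t\ge0$ it satisfies
\begin{gather}
\label{decay}
\|u(t)-\bar u\|_{H^s}+\|u_t(t)\|_{H^{s-1}}\le C(1+t)^{-d/4}\,\mI_{s-1},\\
\label{energy}
\|u(t)-\bar u\|_{H^{s+1}}^2+\|u_t(t)\|_{H^s}^2+\int_0^t\|u(\tau)-\bar u\|_{H^{s+1}}^2+\|u_t(\tau)\|_{H^s}^2\,d\tau\le C\,\mI_s^2 .
\end{gather}
\end{theo}

Condition (D) and the decay of the linearized system go back to Freist\"uhler and Sroczinski \cite{FS}. The condition takes the place that the Kawashima--Shizuta condition \cite{K,SK} has for symmetric systems. It is verified for models of relativistic viscous fluids in \cite[Section 5]{S}; see also \cite{FS2}.

The proof in \cite{S} takes local well-posedness from \cite{T} and the linear theory from \cite{FS}. To estimate the highest derivatives, it constructs a smooth symmetrizer that is dissipative at all states near $\bar u$. It then refines the para-differential calculus in H\"ormander's classes $S^m_{1,1}$ and proves a sharp G\r{a}rding inequality with a small constant. We know of no other proof. The same method has since been applied to balance laws \cite{S2} and, following a proposal in \cite{Z}, to shock profiles \cite{SZ}.

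Our proof needs none of these tools. Beyond elementary analysis, it quotes only the product estimate in Sobolev spaces. Write the system in first-order form with symbol $\mM(u,\xi)$, and let $\mH(u,\xi)$ be the given symmetrizer of its principal part. There are three steps.
\begin{enumerate}
\item The linearized system has a Lyapunov matrix $P(\xi)=\mH(\bar u,\xi)+O(|\xi|^{-1})$. For the nonlinear system we use
$$\mD(u,\xi)=\mH(u,\xi)+P(\xi)-\mH(\bar u,\xi).$$
The hermitian part of $\mD\mM$ has order zero for every $u$. The corresponding operator is therefore a small bounded perturbation of a Fourier multiplier, whose sign is read off from Plancherel's theorem. This is why no G\r{a}rding inequality is needed. The matrix $P$ need not even be continuous.
\item Expanded in Fourier series with respect to the state, all operators become sums of terms $e^{ik\cdot u(x)}p_k(D)$. The calculus we need then consists of four explicit commutator identities.
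\item Adding a low-frequency $\dot H^{-1}$ term to the energy gives a single Lyapunov functional, which yields \eqref{energy} directly. We apply it to a regularized equation, so that it also produces the solution. The decay \eqref{decay} is deduced afterwards.
\end{enumerate}

Several ingredients are classical. The correction of the symmetrizer is a compensating matrix in the sense of \cite{K,SK}; for its expression through eigenprojections compare Humpherys \cite{Hu}. The division into three frequency ranges follows \cite{FS}. The first-order variables and the use of a quadratic form built from a symmetrizer follow \cite{S}. Separating the variables of a symbol by a series expansion goes back at least to Calder\'on and Zygmund \cite{CZ}, and our commutator bounds are elementary relatives of those in \cite{KP}. Negative Sobolev norms were used in dissipative energy estimates by Guo and Wang \cite{GW}. The passage to the limit and the proof of continuity in time follow the usual pattern \cite{M,T}, and the final Duhamel argument is that of \cite{K,S}.

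Section 2 contains the operator estimates. In Section 3 we state the hypotheses, construct $P$, and derive a linear energy inequality. Section 4 obtains Theorem \ref{main} from it.

\section{Results on operators with state-dependent symbols}

\subsection{Notation and basic estimates}

Throughout, $d\ge3$ and $s>d/2$ are fixed, so that $s>3/2$. After a translation, $\bar u=0$. We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $p(D)$ for the Fourier multiplier with symbol $p$, and $\Lambda=\jb D$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|f\|_\sigma=\|\Lambda^\sigma f\|$. For matrices and operators, $\Rep X=\frac12(X+X^*)$. Positive constants $c,C$ may change from line to line.

By the Cauchy--Schwarz inequality, $\|f\|_{L^\infty}\le C\|\hat f\|_{L^1}\le C\|f\|_\sigma$ for $\sigma>d/2$. We use the standard product estimate \cite[Theorem 8.3.1]{H}
\begin{equation}\label{product}
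\|fg\|_\sigma\le C\|f\|_{\sigma_1}\|g\|_{\sigma_2}\qquad\text{if }\ \sigma_1,\sigma_2\ge\sigma\ge0,\quad\sigma_1+\sigma_2>\sigma+d/2 .
\end{equation}

Points of the state space are denoted by $y$. Fix $r_0\in(0,1]$ with $\mU_0:=\{|y|\le2r_0\}\subset\mU$. We call $u\in H^{s+1}(\R^d,\R^n)$ \emph{small} if $\|u\|_{s+1}\le\mu$, where $\mu\in(0,1]$ is chosen so that this implies $\|u\|_{L^\infty}\le r_0$. The number $\mu$ will be decreased once, in Section 3.

\begin{lemma}\label{exp}
For small $u$ and $k\in\Z^n$, the function $e_k=e^{ik\cdot u}$ satisfies
$$\|e_k-1\|_{s+1}\le C\jb k^{s+2}\|u\|_{s+1}.$$
\end{lemma}

\begin{proof}
Pointwise bounds give $\|e_k-1\|_1\le|k|\,\|u\|_1$. From $\nabla e_k=i\nabla(k\cdot u)\,(1+(e_k-1))$ and \eqref{product} we get
$$\|e_k-1\|_{\sigma+1}\le C\jb k\big(\|u\|_{s+1}+\|e_k-1\|_\sigma\big),\qquad0\le\sigma\le s .$$
Apply this $\lfloor s\rfloor+1$ times, starting from $\sigma=s-\lfloor s\rfloor$.
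\end{proof}

Fix a smooth function $\chi$ supported in the interior of $\mU_0$ and equal to $1$ for $|y|\le r_0$. For $a\in C^\infty(\mU_0)$, the Fourier series of $\chi a$ on $[-\pi,\pi]^n$ gives
\begin{equation}\label{series}
a(y)=\sum_{k\in\Z^n}e^{ik\cdot y}a_k\quad(|y|\le r_0),\qquad a_k=(2\pi)^{-n}\int\chi(y)a(y)e^{-ik\cdot y}\,dy .
\end{equation}
The $a_k$ decrease faster than any power of $\jb k$. Hence, for small $u,\tilde u$ and $0\le\sigma\le s+1$,
\begin{equation}\label{moser}
\|a(u)f\|_{\pm\sigma}\le C\|f\|_{\pm\sigma},\qquad\|a(u)-a(\tilde u)\|_\sigma\le C\|u-\tilde u\|_\sigma .
\end{equation}
The first bound follows from Lemma \ref{exp}, \eqref{product} and duality. The second follows from the first, since $a(u)-a(\tilde u)=\int_0^1a'(\tilde u+\tau(u-\tilde u))(u-\tilde u)\,d\tau$.

\subsection{Commutators, adjoints and products}

\begin{defi}\label{symbols}
Let $m\in\{0,1\}$. For a matrix-valued Borel function $p$ on $\R^d\setminus\{0\}$, let $|p|_m$ be the least $L\in[0,\infty]$ such that
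$$|p(\xi)|\le L\jb\xi^m,\qquad|p(\xi)-p(\eta)|\le L\jb{\xi-\eta}\jb\eta^{m-1}\qquad\text{for all }\xi,\eta .$$
A \emph{symbol} is a matrix function $F(y,\xi)$ that is smooth in $y\in\mU_0$ and Borel in $\xi$. It belongs to $\Gamma^m$ if $\sup_y|\partial_y^\alpha F(y,\cdot)|_m<\infty$ for every $\alpha$. It is \emph{bounded} if $\sup_{y,\xi}|\partial^\alpha_yF(y,\xi)|<\infty$ for every $\alpha$.
\end{defi}

Symbols in $\Gamma^0$ are bounded, bounded symbols lie in $\Gamma^1$, and $\Gamma^0\cdot\Gamma^1\subset\Gamma^1$.

\begin{lemma}\label{comm}
Let $m\in\{0,1\}$.
\begin{enumerate}
\item[(i)] Let $p=p_1+p_2$, where $|p_1|\le L\jb\xi^m$, $|p_2|\le L\jb\xi^{m-1}$, and $p_1$ is $C^1$ with $|\nabla p_1|\le L\jb\xi^{m-1}$ for $|\xi|\ge1$. Then $|p|_m\le CL$.
\item[(ii)] For scalar $a\in H^{s+1}$,
$$\|[p(D),a]f\|\le C|p|_m\|a\|_{s+1}\|f\|_{m-1},\qquad\|[\Lambda^s,a]f\|\le C\|a\|_{s+1}\|f\|_{s-1}.$$
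\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\xi-\eta$. If $|\eta|\ge2$ and $|\theta|\le|\eta|/2$, the segment from $\eta$ to $\xi$ lies in $\{|\zeta|\ge1\}$, and $\jb\zeta$ is comparable to $\jb\eta$ on it. In this case (i) follows from the mean value theorem for $p_1$ and the triangle inequality for $p_2$. Otherwise $\jb\xi+\jb\eta\le C\jb\theta$, and so $|p(\xi)|+|p(\eta)|\le CL\jb\theta^m\le CL\jb\theta\jb\eta^{m-1}$. This proves (i). The same two cases give
\begin{equation}\label{weights}
|\jb\xi^s-\jb\eta^s|\le C\jb\theta\jb\eta^{s-1}+C\jb\theta^{s+1}\jb\eta^{-1}.
\end{equation}

For (ii) we may take $f$ in the Schwartz class. Up to a constant factor, the Fourier transform of $[p(D),a]f$ is
$$\int\big(p(\xi)-p(\eta)\big)\,\hat a(\xi-\eta)\hat f(\eta)\,d\eta .$$
By Young's inequality its $L^2$ norm is at most $|p|_m\|\jb\cdot\hat a\|_{L^1}\|f\|_{m-1}$. For $\Lambda^s$, \eqref{weights} gives instead the bound
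$$C\|\jb\cdot\hat a\|_{L^1}\|f\|_{s-1}+C\|a\|_{s+1}\|\jb\cdot^{-1}\hat f\|_{L^1}.$$
Since $s>d/2$, we have $\|\jb\cdot\hat a\|_{L^1}\le C\|a\|_{s+1}$ and $\|\jb\cdot^{-1}\hat f\|_{L^1}\le C\|f\|_{s-1}$.
\end{proof}

Let $F\in\Gamma^m$, and let $F_k(\xi)$ be the coefficients \eqref{series} of $F(\cdot,\xi)$. Integration by parts in $y$ shows that $|F_k|_m$ decreases faster than any power of $\jb k$. If $F$ is bounded, so does $\sup_\xi|F_k(\xi)|$. For small $u$ we set
\begin{equation}\label{op}
F(u,D)f:=(2\pi)^{-d/2}\int e^{ix\cdot\xi}F(u(x),\xi)\hat f(\xi)\,d\xi=\sum_ke_k\,F_k(D)f .
\end{equation}
By Lemma \ref{exp}, \eqref{product} and duality, the series converges absolutely in $\mL(H^{\sigma+m},H^\sigma)$ for $|\sigma|\le s+1$. Given operators $T,T':L^2\to H^{-1}$, we write
$$T\equiv T'\qquad\text{if}\qquad\|T-T'\|_{\mL(L^2)}\le C\|u\|_{s+1}.$$

\begin{prop}\label{calculus}
Let $u$ be small.
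\begin{enumerate}
\item[(i)] If $F$ is bounded, then $F(u,D)\equiv F(0,D)$. If $u(t)$ is small for each $t$ and $u\in C^1([0,T],L^\infty)$, then $F(u,D)\in C^1([0,T],\mL(L^2))$, and its derivative has norm at most $C\|u_t\|_{L^\infty}$.
\item[(ii)] If $F\in\Gamma^0$ and $G\in\Gamma^1$, then
\begin{align*}
F(u,D)G(u,D)&\equiv(FG)(u,D),&G(u,D)^*&\equiv G^*(u,D),\\
F(u,D)^*G(u,D)&\equiv(F^*G)(u,D),&\Lambda^sG(u,D)\Lambda^{-s}&\equiv G(u,D).
\end{align*}
\end{enumerate}
The constants depend on $F$ and $G$ only through the bounds in Definition \ref{symbols}.
\end{prop}

\begin{proof}
Part (i) follows from \eqref{op}, because $|e_k-1|\le|k||u|$ and $|\partial_te_k|\le|k||u_t|$. For (ii), we read off from \eqref{op} that
\begin{align*}
F(u,D)G(u,D)-(FG)(u,D)&=\sum_{k,l}e_k\,[F_k(D),e_l]\,G_l(D),\\
F(u,D)^*G(u,D)-(F^*G)(u,D)&=\sum_{k,l}[F_k^*(D),e_{l-k}]\,G_l(D),\\
G(u,D)^*-G^*(u,D)&=\sum_l[G_l^*(D),e_{-l}],\\
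\Lambda^sG(u,D)\Lambda^{-s}-G(u,D)&=\sum_l[\Lambda^s,e_l]\,G_l(D)\Lambda^{-s}.
\end{align*}
Inside a commutator, $e_j$ may be replaced by $e_j-1$. By Lemmas \ref{exp} and \ref{comm}, the terms of the double sums have $\mL(L^2)$ norm at most $C\jb k^{s+2}\jb l^{s+2}|F_k|_0|G_l|_1\|u\|_{s+1}$. Those of the single sums have norm at most $C\jb l^{s+2}|G_l|_1\|u\|_{s+1}$. These bounds are summable.
\end{proof}

\section{Dissipativity}

We use the normalization of \cite{S}. The matrix $B^{00}$ is taken to be invertible. We expand the derivatives in \eqref{pde}, multiply by $(-B^{00})^{-1}$, and keep the names of the coefficients. This gives
\begin{equation}\label{normal}
u_{tt}=\sum_{j,k=1}^dB^{jk}(u)u_{x_jx_k}+\sum_{j=1}^d(B^{0j}+B^{j0})(u)u_{tx_j}-\sum_{j=0}^dA^j(u)u_{x_j}+Q(u;u_t,\nabla u),
\end{equation}
where $Q$ is a quadratic form in $(u_t,\nabla u)$ whose coefficients are smooth in $u$. Define
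$$A(y,\xi)=\sum_{j=1}^dA^j(y)\xi_j,\quad B(y,\xi)=\sum_{j,k=1}^dB^{jk}(y)\xi_j\xi_k,\quad\sC(y,\xi)=\sum_{j=1}^d(B^{0j}+B^{j0})(y)\xi_j .$$

\begin{defi}
A \emph{symbolic symmetrizer} of a matrix family $X(y,\xi)$ is a smooth hermitian family $S(y,\xi)\ge cI$ on $\mU\times(\R^d\setminus\{0\})$ for which $SX$ is hermitian. It is required to be positively homogeneous of degree $0$ in $\xi$, and bounded with all derivatives on $\mU\times\Sph$.
\end{defi}

The hyperbolicity assumptions are the following.
\begin{itemize}
\item[(H$_A$)] There is a smooth, bounded, uniformly positive definite hermitian family $\Sigma(y)$ such that $\Sigma A^0$ is symmetric and uniformly positive definite. The family $(A^0)^{-1}A$ has a symbolic symmetrizer $H$.
\item[(H$_B$)] The family $i\mB$ has a symbolic symmetrizer $\mH$, where
$$\mB(y,\xi)=\begin{pmatrix}0&|\xi|I\\-|\xi|^{-1}B(y,\xi)&i\sC(y,\xi)\end{pmatrix}.$$
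\end{itemize}

\noindent\textbf{Condition (D).} With all matrices evaluated at $y=0$, the following holds.
\begin{itemize}
\item[(D1)] For $\omega\in\Sph$, let
$$W_0=(A^0)^{-1}A(\omega),\qquad Y_0=(A^0)^{-1}\big(-B(\omega)+W_0^2+\sC(\omega)W_0\big).$$
The form $\Rep(H(\omega)Y_0)$ is negative definite on each eigenspace of $W_0$.
\item[(D2)] For $\omega\in\Sph$, let
$$\mA(\omega)=\begin{pmatrix}0&0\\-iA(\omega)&-A^0\end{pmatrix}.$$
The form $\Rep(\mH(\omega)\mA(\omega))$ is negative definite on each eigenspace of $\mB(\omega)$.
\item[(D3)] For $\xi\ne0$, all roots $\lambda$ of $\det\big(\lambda^2I+\lambda(A^0-i\sC(\xi))+B(\xi)+iA(\xi)\big)$ have negative real part.
\end{itemize}
In \cite{S} the negativity in (D1) and (D2) is required to be uniform in $\omega$. We will not need to assume this.

In the variable $V=(V_1,V_2)=(\Lambda u,u_t)$, equation \eqref{normal} reads
\begin{equation}\label{first}
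V_t=\mM(u,D)V+q(V),\qquad u=\Lambda^{-1}V_1,
\end{equation}
where $q(V)=(0,Q(u;V_2,\nabla u))$ and
$$\mM(y,\xi)=\begin{pmatrix}0&\jb\xi I\\-\jb\xi^{-1}\big(B(y,\xi)+iA(y,\xi)\big)&i\sC(y,\xi)-A^0(y)\end{pmatrix}.$$
Entry by entry one sees that $\mM-\mB$ is a bounded symbol, and that $M(\xi):=\mM(0,\xi)$ satisfies
\begin{equation}\label{highexp}
M(r\omega)=r\mB(0,\omega)+\mA(\omega)+O(r^{-1}),\qquad r\to\infty .
\end{equation}
The eigenvalues of $M(\xi)$ are the roots in (D3).

The next lemma serves for both (D1) and (D2). It takes the place of \cite[Lemma 5]{FS}.

\begin{lemma}\label{compensator}
Let $S,X,Y$ be continuous square matrix functions on $\Sph$ with $S=S^*>0$ and $\Rep(SX)=0$. Suppose that, at every point, $\Rep(SY)$ is negative definite on each eigenspace of $X$. Then there are $c>0$ and a bounded hermitian Borel function $K$ on $\Sph$ such that
$$\Rep(SY+KX)\le-cI .$$
\end{lemma}

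\begin{proof}
Fix $\omega$. The matrix $X$ is skew-adjoint for the scalar product given by $S$. Hence $X=\sum_ji\lambda_j\Pi_j$, with distinct real $\lambda_j$ and eigenprojections $\Pi_j$ that sum to $I$. Put
$$R=\Rep(SY),\qquad K=\sum_{j\ne k}\frac{2i}{\lambda_k-\lambda_j}\,\Pi_j^*R\,\Pi_k .$$
Then $K=K^*$ and $\Rep(KX)=-\sum_{j\ne k}\Pi_j^*R\,\Pi_k$. Therefore
$$\Rep(SY+KX)=\sum_j\Pi_j^*R\,\Pi_j<0 .$$
With the same constant matrix $K$, the left side is uniformly negative near $\omega$. Cover $\Sph$ by finitely many such neighbourhoods and take $K$ piecewise constant.
\end{proof}

\begin{prop}\label{lyapunov}
Let $\rho(\xi)=|\xi|^2/\jb\xi^2$. There is a hermitian Borel function $P$ on $\R^d\setminus\{0\}$ with
\begin{equation}\label{P}
cI\le P\le CI,\qquad\Rep(PM)\le-c\rho I,\qquad|P(\xi)-\mH(0,\xi)|\le C\jb\xi^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Write $\xi=r\omega$ with $r=|\xi|$. Coefficients and symmetrizers are evaluated at $(0,\omega)$, and all $O$-terms are uniform in $\omega$. We define $P$ separately on three ranges of $r$. For bounded $r$, the third property follows from the first.

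\emph{Large $r$.} By (H$_B$) and (D2), Lemma \ref{compensator} applies to $(S,X,Y)=(\mH,\mB,\mA)$. Set $P=\mH+K/r$. Since $\Rep(\mH\mB)=0$, \eqref{highexp} gives
$$\Rep(PM)=\Rep(\mH\mA+K\mB)+O(r^{-1}).$$
Thus \eqref{P} holds for $r\ge r_2$, if $r_2$ is large.

\emph{Small $r$.} By (H$_A$) and (D1), Lemma \ref{compensator} applies to $(S,X,Y)=(H,-iW_0,Y_0)$. With the resulting $K$ and with $Z=-irW_0+r^2Y_0$,
$$\Rep\big((H+rK)Z\big)\le-cr^2I+O(r^3).$$
The definitions of $W_0$ and $Y_0$ say precisely that
\begin{equation}\label{riccati}
Z^2+(A^0-ir\sC)Z+irA+r^2B=O(r^3).
\end{equation}
For $v=(\jb\xi a,b)\in\C^{2n}$, the equation $v'=Mv$ means
$$a'=b,\qquad b'=-(irA+r^2B)a-(A^0-ir\sC)b .$$
Introduce $z=b-Za$ and $w=a+(A^0)^{-1}z$. The map $v\mapsto(w,z)$ and its inverse are uniformly bounded for $r\le1$. By \eqref{riccati} and $a'=Za+z$,
$$z'=-\big(A^0+O(r)\big)z+O(r^3)w,\qquad w'=\big(Z+O(r^3)\big)w+O(r)z .$$
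Define $P$ by $v^*Pv=w^*(H+rK)w+\kappa\,z^*\Sigma z$ with $\kappa>0$. For small $r$,
$$v^*\Rep(PM)v=\tfrac12(v^*Pv)'\le-c_1r^2|w|^2-c_1\kappa|z|^2+C_1(r+\kappa r^3)|w||z|,$$
where $c_1,C_1>0$ do not depend on $\kappa$. Take $\kappa=4C_1^2/c_1^2$. If $\kappa r^2\le1$, the last term is at most $\frac12c_1(r^2|w|^2+\kappa|z|^2)$. Thus \eqref{P} holds for $r\le r_1$, if $r_1$ is small.

\emph{Intermediate $r$.} By (D3), $P=\int_0^\infty e^{tM^*}e^{tM}\,dt$ converges and is positive definite. It is the unique solution of the linear system $PM+M^*P=-I$, so it is continuous in $\xi\ne0$. By compactness, \eqref{P} holds for $r_1<r<r_2$.
\end{proof}

\begin{coro}\label{lindecay}
For $\sigma\in\R$ and $t\ge0$,
$$\|e^{tM(D)}f\|_\sigma\le C(1+t)^{-d/4}\big(\|f\|_\sigma+\|\hat f\|_{L^\infty(|\xi|\le1)}\big).$$
\end{coro}

\begin{proof}
By \eqref{P}, $|e^{tM(\xi)}|\le Ce^{-c\rho(\xi)t}$. Now use $\rho\ge\frac12$ for $|\xi|\ge1$, and $\int_{|\xi|\le1}e^{-2c\rho t}\,d\xi\le C(1+t)^{-d/2}$.
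\end{proof}

We turn to variable coefficients, and include the regularization that will produce the solution. For $0\le\eps\le1$ let
$$j_\eps(\xi)=e^{-\eps\jb\xi},\qquad J_\eps=j_\eps(D),\qquad\mM_\eps=j_\eps\mM-(1-j_\eps)I .$$
Then $\mM_0=\mM$, and $\mM_\eps$ is a bounded symbol for each $\eps>0$. The last term damps the frequencies that $j_\eps$ cuts off. Define
$$\mD(y,\xi)=\mH(y,\xi)+P(\xi)-\mH(0,\xi),\qquad\mR_\eps=-\Rep(\mD\mM_\eps)=-j_\eps\Rep(\mD\mM)+(1-j_\eps)\mD .$$
By Lemma \ref{comm}(i), \eqref{P} and $|\nabla j_\eps|\le\jb\xi^{-1}$, we have $\mD,\,j_\eps I\in\Gamma^0$ and $\mM_\eps\in\Gamma^1$, uniformly in $\eps$.

The main point is that $\Rep(\mH\mB)=0$ for \emph{every} $y$. Consequently
$$\Rep(\mD\mM)=\Rep\big(\mH(\mM-\mB)\big)+\Rep\big((P-\mH(0,\cdot))\mM\big),$$
and both terms on the right are bounded symbols. Together with $\mD(0,\cdot)=P$ and \eqref{P}, this shows that, uniformly in $\eps$,
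\begin{equation}\label{key}
\mR_\eps\ \text{is a bounded symbol},\qquad\mR_\eps(0,\xi)\ge c\rho(\xi)I .
\end{equation}

For small $u$ set $\mG_u=\frac12\big(\mD(u,D)+\mD(u,D)^*\big)$. Proposition \ref{calculus}(i) gives $\mG_u\equiv P(D)$. We now fix $\mu$ so small that
\begin{equation}\label{equivalent}
c\|W\|^2\le(\mG_uW,W)\le C\|W\|^2\qquad\text{for all small }u\text{ and all }W\in L^2 .
\end{equation}

\begin{prop}\label{linenergy}
Let $0\le\eps\le1$, let $u\in C^1([0,T],L^\infty)$ with $u(t)$ small for each $t$, and let $W\in C^1([0,T],L^2)$. If $\eps=0$, assume also that $W(t)\in H^1$ for each $t$. Then, with $f=W_t-\mM_\eps(u,D)W$,
$$\Big|\frac12\frac d{dt}(\mG_uW,W)+\big(\mR_\eps(0,D)W,W\big)\Big|\le C\big(\|u\|_{s+1}+\|u_t\|_{L^\infty}\big)\|W\|^2+C\|f\|\,\|W\| .$$
The constant does not depend on $\eps$ or $T$.
\end{prop}

\begin{proof}
Since $\mG_u$ is self-adjoint,
$$\frac12\frac d{dt}(\mG_uW,W)=\frac12\big((\partial_t\mG_u)W,W\big)+\Rep(\mG_uf,W)+\Rep\big(\mG_u\mM_\eps(u,D)W,W\big).$$
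The first two terms on the right are covered by Proposition \ref{calculus}(i) and \eqref{equivalent}. For the third, put $G=\mD\mM_\eps\in\Gamma^1$. As $\mD$ is hermitian, Proposition \ref{calculus}(ii) gives
$$\mG_u\mM_\eps(u,D)\equiv G(u,D),\qquad\tfrac12\big(G(u,D)+G(u,D)^*\big)\equiv-\mR_\eps(u,D).$$
Finally, $\mR_\eps(u,D)\equiv\mR_\eps(0,D)$ by \eqref{key} and Proposition \ref{calculus}(i).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Ball$ be the open ball of radius $\mu$ in $H^s(\R^d,\R^{2n})$. For $V\in\Ball$ we always write $u=\Lambda^{-1}V_1$. Then $\|V\|_\sigma^2=\|u\|_{\sigma+1}^2+\|V_2\|_\sigma^2$, and in particular $u$ is small. For $0\le\eps\le1$ consider
\begin{equation}\label{reg}
V_t=\Phi_\eps(V):=\mM_\eps(u,D)V+q(V),\qquad V(0)=(\Lambda u_0,u_1).
\end{equation}
For $\eps=0$ this is \eqref{first}, which in the class of the theorem is equivalent to \eqref{pde}, \eqref{data}. The nonlinear part of $\Phi_\eps$ is
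$$N_\eps(V):=\Phi_\eps(V)-\mM_\eps(0,D)V=\big(\mM(u,D)-\mM(0,D)\big)J_\eps V+q(V).$$

\begin{lemma}\label{nonlinear}
Uniformly for $V,\tilde V\in\Ball$ and $\eps,\tilde\eps\in[0,1]$,
\begin{align}
\label{n1}
\|\Lambda^s\Phi_\eps(V)-\mM_\eps(u,D)\Lambda^sV\|&\le C\|V\|_s^2,\\
\label{n2}
\|N_\eps(V)\|_{s-1}+\|N_\eps(V)\|_{L^1}&\le C\|V\|_{s-1}\|V\|_s,\\
\label{n3}
\|\Phi_\eps(V)-\Phi_{\tilde\eps}(\tilde V)-\mM_\eps(u,D)(V-\tilde V)\|&\le C\big(\|V-\tilde V\|+\sqrt\eps+\sqrt{\tilde\eps}\,\big).
\end{align}
Moreover, $N_\eps:\Ball\to H^{s-1}\cap L^1$ is continuous, and $\Phi_\eps:\Ball\to H^s$ is Lipschitz for each $\eps>0$.
\end{lemma}

\begin{proof}
The components of $q(V)$ are sums of terms $a(u)g_1g_2$, where $a$ is smooth and the $g_i$ depend linearly on $V$ with $\|g_i\|_\sigma\le\|V\|_\sigma$. Those of $(\mM(u,D)-\mM(\tilde u,D))f$ are sums of terms $(a(u)-a(\tilde u))g$, where $g$ depends linearly on $f$ with $\|g\|_{\sigma-1}\le C\|f\|_\sigma$. We estimate these by \eqref{moser} and the products
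$$H^s\cdot H^s\subset H^s,\qquad H^s\cdot H^{s-1}\subset H^{s-1}\cap L^1,\qquad H^1\cdot H^{s-1}\subset L^2,\qquad H^s\cdot L^2\subset L^2 .$$

The first product gives $\|q(V)\|_s\le C\|V\|_s^2$. With $\Lambda^s\mM_\eps(u,D)\Lambda^{-s}\equiv\mM_\eps(u,D)$, this proves \eqref{n1}. The second gives \eqref{n2}, because $\|u\|_s\le\|V\|_{s-1}$. Applied to differences, the same two products give the last sentence of the lemma, since $J_\eps:H^s\to H^{s+1}$ is bounded for $\eps>0$.

The function on the left of \eqref{n3} equals
$$\big(\mM(u,D)-\mM(\tilde u,D)\big)J_\eps\tilde V+\big(q(V)-q(\tilde V)\big)+\big(\mM(\tilde u,D)+I\big)(J_\eps-J_{\tilde\eps})\tilde V .$$
As $\|u-\tilde u\|_1\le\|V-\tilde V\|$, the third and fourth products bound the first two summands by $C\|V-\tilde V\|$. Since $0\le1-j_\eps\le(\eps\jb\xi)^{1/2}$, the last summand has norm at most $C(\sqrt\eps+\sqrt{\tilde\eps})\|\tilde V\|_{3/2}$, and $s>3/2$.
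\end{proof}

By a \emph{solution in $\Ball$} we mean a solution of \eqref{reg} that is $C^1$ in time with values in $L^2$ and stays in $\Ball$. By interpolation it is continuous with values in $H^\sigma$ for every $\sigma<s$. The first row of \eqref{reg} reads $u_t=J_\eps V_2-(1-J_\eps)u$. Taking $\sigma\in(d/2,s)$, we see that $u$ is $C^1$ with values in $L^\infty$, and
\begin{equation}\label{ut}
\|u\|_{s+1}+\|u_t\|_{L^\infty}\le C\|V\|_s .
\end{equation}
Hence $u$ is admissible in Proposition \ref{linenergy}.

\begin{prop}\label{global}
There are $\delta,C>0$ such that, for $\mI_s<\delta$ and $0<\eps\le1$, problem \eqref{reg} has a solution $V=V^\eps\in C^1([0,\infty),H^s)$ with
\begin{equation}\label{uniform}
\|V(t)\|_s^2+\int_0^t\|V(\tau)\|_s^2\,d\tau\le C\,\mI_s^2\le\mu^2/4,\qquad t\ge0 .
\end{equation}
\end{prop}

\begin{proof}
The map $\Phi_\eps$ is Lipschitz on $\Ball$. It preserves real-valuedness, because $\mM_\eps(y,-\xi)=\overline{\mM_\eps(y,\xi)}$. For $\delta<\mu$, the Picard--Lindel\"of theorem gives a maximal solution $V\in C^1([0,T^*),H^s)$ in $\Ball$. If $T^*<\infty$, then $\|V(t)\|_s\to\mu$ as $t\to T^*$. Let $E=E_1+E_0$, where
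$$E_1=(\mG_u\Lambda^sV,\Lambda^sV),\qquad E_0=\int_{|\xi|\le1}|\xi|^{-2}\,\hat V^*P\hat V\,d\xi .$$

Apply Proposition \ref{linenergy} to $W=\Lambda^sV$. By \eqref{key}, \eqref{n1} and \eqref{ut},
\begin{equation}\label{E1}
E_1'+c\int_{|\xi|\ge1}\jb\xi^{2s}|\hat V|^2\,d\xi\le C\|V\|_s^3 .
\end{equation}

For $E_0$ we use the equation $\hat V_t=\mM_\eps(0,\xi)\hat V+\widehat{N_\eps(V)}$. The data are integrable and $N_\eps(V)$ is continuous in $L^1$. By variation of constants, $\hat V$ is therefore $C^1$ in time with values in $L^\infty(|\xi|\le1)$. Since $d\ge3$, the weight $|\xi|^{-2}$ is integrable over the unit ball. Thus $E_0$ is a $C^1$ function, and $E(0)\le C\mI_s^2$. By \eqref{key}, $\Rep(P\mM_\eps(0,\xi))\le-c|\xi|^2I$ for $|\xi|\le1$. The Cauchy--Schwarz inequality and \eqref{n2} now give
\begin{equation}\label{E0}
E_0'+c\int_{|\xi|\le1}|\hat V|^2\,d\xi\le C\|N_\eps(V)\|_{L^1}\int_{|\xi|\le1}|\xi|^{-2}|\hat V|\,d\xi\le C\|V\|_s^2\sqrt{E_0}.
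\end{equation}

Add \eqref{E1} and \eqref{E0}, and use $\|V\|_s^2\le CE$. We obtain
$$E'+\big(2c_2-C_2\sqrt E\,\big)\|V\|_s^2\le0,$$
with $c_2,C_2>0$ independent of $\eps$. For small $\delta$ we have $C_2\sqrt{E(0)}<c_2$. As $E$ cannot increase while $C_2\sqrt E\le c_2$, this bound persists. Hence
$$E(t)+c_2\int_0^t\|V\|_s^2\,d\tau\le E(0),\qquad0\le t<T^* .$$
After a further decrease of $\delta$ this is \eqref{uniform} on $[0,T^*)$, which forces $T^*=\infty$.
\end{proof}

\begin{lemma}\label{compare}
Let $V,\tilde V$ be solutions in $\Ball$ on $[0,T]$, with the same data and with parameters $\eps,\tilde\eps\in[0,1]$. Then $\|V(t)-\tilde V(t)\|^2\le C_T(\eps+\tilde\eps)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{linenergy} to $W=V-\tilde V$. By \eqref{n3}, \eqref{ut} and \eqref{equivalent},
$$\frac d{dt}(\mG_uW,W)\le C(\mG_uW,W)+C(\eps+\tilde\eps).$$
Since $W(0)=0$, Gronwall's inequality gives the claim.
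\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By Lemma \ref{compare}, $V^\eps$ converges in $L^2$ as $\eps\to0$, locally uniformly in $t$. The limit $V$ satisfies \eqref{uniform}, by weak lower semicontinuity of the norm and Fatou's lemma. By interpolation the convergence also holds in $H^1$. Then \eqref{n3} shows that $\Phi_\eps(V^\eps)\to\Phi_0(V)$ in $L^2$, locally uniformly in $t$. So $V$ is a global solution in $\Ball$ with $\eps=0$. In particular $u_t=V_2$, and \eqref{uniform} gives \eqref{energy}.

\emph{Continuity in $H^s$.} Since $V$ is bounded in $H^s$ and continuous in $L^2$, the function $W=\Lambda^sV$ is bounded and weakly continuous in $L^2$. For $0<\nu\le1$ we have $J_\nu W\in C^1([0,\infty),H^1)$ and
$$(J_\nu W)_t-\mM(u,D)J_\nu W=J_\nu\big(W_t-\mM(u,D)W\big)+[J_\nu,\mM(u,D)]W .$$
The right side is bounded in $L^2$, uniformly in $\nu$ and $t$. For the first term this is \eqref{n1}. For the second it is Proposition \ref{calculus}(ii) with $F=j_\nu I$ and $G=\mM$. By Proposition \ref{linenergy} and \eqref{key}, the functions $t\mapsto(\mG_uJ_\nu W,J_\nu W)$ have a common Lipschitz constant. Their pointwise limit $(\mG_uW,W)$ is therefore continuous. As $\mG_{u(t)}$ is continuous in operator norm,
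$$\big(\mG_{u(t_0)}W(t),W(t)\big)\to\big(\mG_{u(t_0)}W(t_0),W(t_0)\big)\qquad\text{as }t\to t_0 .$$
By \eqref{equivalent}, $\mG_{u(t_0)}$ defines an equivalent Hilbert norm on $L^2$. Weak convergence and convergence of these norms give $W(t)\to W(t_0)$ in $L^2$. Thus $V\in C([0,\infty),H^s)$, that is, $u\in C([0,\infty),H^{s+1})\cap C^1([0,\infty),H^s)$.

\emph{Uniqueness.} Let $\tilde u$ be any solution in this class, and put $\tilde V=(\Lambda\tilde u,\tilde u_t)$. Suppose that the largest interval $[0,t_0]$ on which $\tilde V=V$ is bounded. Since $\|V\|_s\le\mu/2$, the function $\tilde V$ stays in $\Ball$ on a longer interval. There it is $C^1$ with values in $L^2$, by \eqref{first}. Lemma \ref{compare} with $\eps=\tilde\eps=0$ gives $\tilde V=V$ on the longer interval, a contradiction.

\emph{Decay.} Apply Duhamel's formula to $V_t=M(D)V+N_0(V)$. By Corollary \ref{lindecay} and \eqref{n2},
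$$\|V(t)\|_{s-1}\le C(1+t)^{-d/4}\mI_{s-1}+C\int_0^t(1+t-\tau)^{-d/4}\|V(\tau)\|_{s-1}\|V(\tau)\|_s\,d\tau .$$
Let $m(t)=\sup_{0\le\tau\le t}(1+\tau)^{d/4}\|V(\tau)\|_{s-1}$, which is finite. By the Cauchy--Schwarz inequality and \eqref{uniform}, the integral is at most
$$C\delta\,m(t)\Big(\int_0^t(1+t-\tau)^{-d/2}(1+\tau)^{-d/2}\,d\tau\Big)^{1/2}\le C\delta\,m(t)(1+t)^{-d/4}.$$
In the last step we split the integral at $t/2$ and used $d/2>1$. Hence $m(t)\le C\mI_{s-1}+C\delta\,m(t)$. For small $\delta$ this gives $m(t)\le C\mI_{s-1}$, which is \eqref{decay}.
\end{proof}

\end{document}
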